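\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\mar}{\mathscr{M}}
\newcommand{\sct}{\mathscr{T}}
\newcommand{\con}{\mathcal{C}}
\newcommand{\dis}{\mathcal{D}}
\newcommand{\inv}{\mathcal{I}}
\newcommand{\ic}{\inv_{\con}}
\newcommand{\id}{\inv_{\dis}}
\newcommand{\icd}{\inv_{\con\dis}}
\newcommand{\go}{\mathcal{G}}
\newcommand{\av}{\mathcal{A}}
\newcommand{\avg}{\overline{\mu}}
\newcommand{\qed}{\hfill{\small Q.E.D.}\par\medskip}
\newcommand{\proof}{\noindent\textsc{Proof.} }
\newcommand{\proofof}[1]{\noindent\textsc{Proof of #1.} }

\begin{document}

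\title{\textbf{Exact components of expanding Markov maps\\
of the real line: a short proof}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Lenci's classification of the exact components
of uniformly expanding Markov maps of $\R$, in which recurrent and
escaping orbits are handled by one lemma, a direct consequence of the
Lebesgue density theorem. As an application, we recover his theorem on
the infinite mixing of $\Z$-invariant maps.
\end{abstract}

\section{Introduction}
\label{sec-intro}

An expanding Markov map with bounded distortion tends to forget its
initial condition, and the tail $\sigma$-algebra records what it fails
to forget. On the real line one can think of three such things: the
region where the orbit settles, its phase within a cycle and, if it does
not settle anywhere, the direction in which it escapes.

Lenci \cite{l} proved that, under natural hypotheses, there is nothing
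else. His classification of the exact components consists of one theorem
for the conservative-invariant part of the line \cite[Thm.~2.3]{l} and
one for the escape part \cite[Thm.~2.11]{l}. The first has well-known
relatives: the theorem of Blackwell and Freedman on the tail of a
recurrent Markov chain \cite{bf}, and the exactness theorem of Aaronson,
Denker and Urba\'nski for conservative Markov fibred systems \cite{adu},
\cite[Chap.~4]{a}. For the second we know of no earlier proof other than
the original one.

In this note we prove both theorems, with unchanged hypotheses, by a
single argument. We attach to an orbit, at each time, an interval around
its current position, called its \emph{window}. A lemma of a few lines
says that a typical orbit cannot avoid sets that keep occupying a fixed
amount of its windows. Hence a tail set cannot separate two typical
points whose windows keep overlapping, and what is left to do is to name
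suitable pairs of points. Comparing $x$ with $T^p(x)$ shows that tail
sets are periodic; comparing two unrelated points then identifies the
atoms.

This dispenses with most of the apparatus of \cite{l}. There, as in
\cite{ls}, exactness comes from the criterion of Miernowski and Nogueira
\cite{mn}, which is verified by estimating the forward images of a set.
Moreover, the conservative case draws on the classification of states of
a Markov chain, and the escaping case on a second distortion lemma,
iterated so as to build long blocks of intervals where a given set is
`prevalent'. We need none of these. The equality of the periods within a
component is obtained by counting atoms, and the components that have
both a conservative and a dissipative part are covered at no extra cost.
The only external result used for the classification is the Lebesgue
density theorem.

The ingredients have a history. Magnifying a density point with bounded
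distortion is a classical device, and is also the starting point of
\cite[Lem.~5.1]{l}. We cast it in the form of a familiar consequence of
L\'evy's zero--one law for Markov chains: what is infinitely often
likely happens infinitely often; see \cite{c,d}. Our corollary on pairs
of orbits is in the spirit of coupling and shift-coupling \cite{at}. The
idea that one escaping orbit cannot jump over the track of another is
Lenci's. What makes it immediate here is that a window is allowed to be
larger than one Markov interval, so that it contains the whole of the
last jump.

\medskip

Section \ref{sec-setup} contains the definitions and the classification.
Section \ref{sec-im} states the application to infinite mixing
\cite[Thm.~4.3]{l}. The proofs are collected in Section
\ref{sec-proofs}. In the Appendix we comment on the assumptions and
record the usual distortion estimate.

\section{Setup and exact components}
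\label{sec-setup}

Take real numbers $(a_j)_{j\in\Z}$ with $a_j\to\pm\infty$ as
$j\to\pm\infty$. The sets $I_j:=[a_j,a_{j+1}]$ are the \emph{Markov
intervals}, $\mar$ is the $\sigma$-algebra they generate, and $m$ is the
Lebesgue measure. Throughout, $T:\R\to\R$ is a surjective map such that,
for some constants $\theta,\eta>0$ and $\lambda>1$, and all $j\in\Z$:
\begin{itemize}
\item[(A1)] $0<a_{j+1}-a_j\le\theta$;
\item[(A2)] in the interior of $I_j$, $T$ agrees with a twice
differentiable bijection $\tau_j:I_j\to J_j$, where $J_j$ is a finite
union of consecutive Markov intervals;
\item[(A3)] $|\tau_j'|\ge\lambda$;
\item[(A4)] $|\tau_j''|/(\tau_j')^2\le\eta$.
\end{itemize}
In particular, images and preimages of null sets are null.

\medskip\noindent
\textbf{Convention.} Sets are Borel, and relations between them hold up
to null sets. Two sets \emph{overlap} if their intersection has positive
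measure.

\subsection{Terminology}

A set $A$ is \emph{invariant} if $T^{-1}A=A$. An \emph{ergodic
component} is a minimal invariant set of positive measure. We call $A$ a
\emph{tail set} if, for every $n\ge1$, it can be written as $T^{-n}A_n$.
The tail sets form a $\sigma$-algebra $\sct$, which is the same for $T$
and for its powers. An \emph{exact component} of $T^d$ is a
$T^d$-invariant set of positive measure on which $T^d$ is exact, that
is, a $T^d$-invariant atom of $\sct$.

A set $B$ is \emph{wandering} if $B\cap T^{-n}B=\varnothing$ for all
$n\ge1$. The dissipative part $\dis$ is the smallest set containing
every wandering set, and the conservative part is
$\con:=\R\setminus\dis$. Writing $\inv(A)$ for the smallest invariant
set containing $A$, we split $\R$ into
\[
 \ic:=\R\setminus\inv(\dis),\qquad
 \id:=\R\setminus\inv(\con),\qquad
 \icd:=\inv(\con)\cap\inv(\dis).
\]
Thus $\ic$ and $\id$ are the largest invariant subsets of $\con$ and
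$\dis$, respectively.

The state $j$ \emph{feeds} $k$ if $I_j$ overlaps $T^{-p}I_k$ for some
$p\ge1$. When $k=j$, any such $p$ is a \emph{loop length} at $j$. The
\emph{period} $d_j$ of $I_j$ is the g.c.d.\ of the loop lengths at $j$.

Finally, $\omega(x)$ is the set of accumulation points of the orbit of
$x$, and
\[
 \Omega:=\{x\mid\omega(x)\text{ is not empty}\},\qquad
 \Omega_j:=\{x\mid T^n(x)\in I_j\text{ infinitely often}\}.
\]
These sets are invariant. We call $j$ \emph{recurrent} if
$m(\Omega_j)>0$.

\subsection{The classification}

The first theorem describes the orbits that do not escape. It contains
Theorem 2.3 and Proposition 2.2 of \cite{l}.

\begin{theorem}\label{thm-rec}
Assume (A1)--(A4).
\begin{itemize}
\item[(a)] $\con=\bigcup_j I_j$ and
$\Omega=\inv(\con)=\bigcup_j\Omega_j$, both unions being over the
recurrent $j$.
\item[(b)] If $j$ is recurrent, $\Omega_j$ is an ergodic component. It
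is the disjoint union of $d_j$ exact components $E_{j,i}$ of $T^{d_j}$,
indexed by $i\in\Z/d_j\Z$, with $I_j\subseteq E_{j,0}$ and
$TE_{j,i}=E_{j,i+1}$.
\item[(c)] $\ic$ is the union of those components $\Omega_j$ that lie in
$\con$. For each of them, every $E_{j,i}$ belongs to $\mar$ and every
$I_k\subseteq\Omega_j$ has period $d_j$.
\end{itemize}
\end{theorem}

\proof Section \ref{subs-ex}.
\medskip

For the escaping orbits, \cite{l} makes three further assumptions, in
which $\rho$ and $\theta_o$ are positive constants:
\begin{itemize}
\item[(A5)] $|T(x)-x|\le\rho$ for $x\in\id$;
\item[(A6)] $m(I_j)\ge\theta_o$ whenever $I_j$ overlaps $\id$;
\item[(A7)] $J_j\supseteq I_j$ whenever $I_j$ overlaps $\id$.
\end{itemize}
Consider the invariant sets
$\dis_{\pm\infty}:=\{x\mid T^n(x)\to\pm\infty\}$. The next statement is
Theorem 2.11 of \cite{l}.

\begin{theorem}\label{thm-esc}
\mbox{}
\begin{itemize}
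\item[(a)] Under (A1)--(A5), $\id=\dis_{+\infty}\sqcup\dis_{-\infty}$.
\item[(b)] Under (A1)--(A6), each of $\dis_{\pm\infty}$ has measure $0$
or $\infty$.
\item[(c)] Under (A1)--(A7), each of $\dis_{\pm\infty}$, unless it is
null, is an exact component of $T$.
\end{itemize}
\end{theorem}

\proof Section \ref{subs-ex}.
\medskip

Communicating classes play no role in the proofs of these theorems, but
the description in terms of classes \cite[Props.~2.5, 2.6]{l} is easily
read off. Two distinct states are in the same \emph{class} if they feed
each other. A class is \emph{essential} if it feeds no outside state. An
essential class is \emph{terminal} if some outside state feeds it, and
\emph{isolated} otherwise. For a class $Z$, put
$M_Z:=\bigcup_{k\in Z}I_k$ and $E_Z:=\bigcup_{n\ge0}T^{-n}M_Z$.

\begin{proposition}\label{prop-cl}
Assume (A1)--(A4).
\begin{itemize}
\item[(a)] The class $Z$ of a recurrent state $j$ is essential, with
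$E_Z=\Omega_j$ and $M_Z=\Omega_j\cap\con$. If $Z$ is isolated,
$E_Z=M_Z\subseteq\ic$; if it is terminal, $E_Z\subseteq\icd$.
\item[(b)] For such a class, $\omega(x)=M_Z$ for a.e.\ $x\in E_Z$. The
map $T|_{M_Z}$ is conservative and ergodic, and it cyclically permutes
the sets $E_{j,i}\cap M_Z$, which are the exact components of its
$d_j$-th power.
\item[(c)] An essential class $Z$ with no recurrent state is infinite,
and $E_Z$ is an invariant subset of $\id$.
\end{itemize}
\end{proposition}

\proof Section \ref{subs-cl}.

\section{Infinite mixing for quasi-lifts}
\label{sec-im}

Let $a>0$ and $\sigma(x):=x+a$. A map as in Section \ref{sec-setup} is a
\emph{quasi-lift} if $I_j=[aj,a(j+1)]$, $T\circ\sigma=\sigma\circ T$ and
$J_0\supseteq I_0$. Its quotient on $\R/a\Z$ preserves a probability
measure equivalent to Lebesgue \cite{bg}. As in \cite{l}, the reference
measure $\mu$ is the periodic lift of this measure. It is invariant for
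$T$ and $\sigma$, and $\mu(I_j)=1$.

Set $\av_kF:=k^{-1}\sum_{j=0}^{k-1}F\circ\sigma^j$. Let $\go_1$ be the
space of all $F\in L^\infty$ such that $\av_kF$ converges in $L^\infty$
to a $\sigma$-invariant function $F_a$. Let $\go_2$ be the closed linear
span of all $F\in L^\infty$ with $F\circ\sigma=zF$ for some $z\in\C$,
$|z|=1$. Since $\go_1$ is closed, summing a geometric progression shows
that $\go_2\subseteq\go_1$.

The letter $V$ will denote a finite union of consecutive Markov
intervals. We write $\mu(g):=\int_\R g\,d\mu$ and
$\mu_V(F):=\mu(V)^{-1}\int_VF\,d\mu$. If $V$ starts with $I_l$ and
$\mu(V)=k$, then $\mu_V(F)=\int_{I_l}\av_kF\,d\mu$. So every $F\in\go_1$
has an \emph{infinite-volume average}
\[
 \avg(F):=\lim_{\mu(V)\to\infty}\mu_V(F)=\int_{I_0}F_a\,d\mu,
\]
the limit being uniform in the position of $V$. The following contains
\cite[Thm.~4.3]{l}. The labels are those used there for the notions of
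mixing introduced in \cite{lm}.

\begin{theorem}\label{thm-mix}
A quasi-lift is exact and has the following properties.
\begin{itemize}
\item[(a)] {\rm\bfseries (GLM1)} If $F\in L^\infty$, $g\in L^1(\mu)$ and
$\mu(g)=0$, then $\mu((F\circ T^n)g)\to0$.
\item[(b)] {\rm\bfseries (GLM2)} If $F\in\go_1$ and $g\in L^1(\mu)$,
then $\mu((F\circ T^n)g)\to\avg(F)\mu(g)$.
\item[(c)] {\rm\bfseries (GGM2)} If $F,G\in\go_2$, then
$\mu_V((F\circ T^n)G)\to\avg(F)\avg(G)$ as $\min\{n,\mu(V)\}\to\infty$.
{\rm\bfseries (GGM1)} Also, $\avg((F\circ T^n)G)$ exists for all $n$ and
tends to the same limit.
\end{itemize}
\end{theorem}

\proof Section \ref{subs-mix}.

\section{Proofs}
\label{sec-proofs}

We begin with the lemma on which everything rests. A point is called
\emph{typical} if it lies outside a null set, which may depend on the
countably many sets under discussion. Since preimages of null sets are
null, we may assume that the iterates of a typical point are typical,
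and in particular that they avoid the endpoints $a_j$.

Write $x_n:=T^n(x)$ and, for $x\in I_j$, $I(x):=I_j$ and $J(x):=J_j$.
Fix any $R\ge\theta$. The \emph{window} of $x$ at time $n\ge1$ is
\begin{equation}\label{window}
 W_n(x):=J(x_{n-1})\cap[x_n-R,\,x_n+R].
\end{equation}
It is an interval, and it contains $I(x_n)$ by (A1)--(A2).

\begin{lemma}\label{lem-hit}
Let $(B_n)$ be any sequence of sets and let $x$ be typical. If
$x_n\in B_n$ for only finitely many $n$, then $m(W_n(x)\cap B_n)\to0$.
\end{lemma}

\proof Let $X_N:=\{y\mid y_n\notin B_n\text{ for all }n\ge N\}$. By the
Lebesgue density theorem, it is enough to treat a density point $x$ of
some $X_N$.

Let $\psi_n$ be the inverse branch of $T^n$ that takes $x_n$ to $x$. It
is defined on all of $J(x_{n-1})$. By the chain rule (Lemma
\ref{lem-dist}), $s_n:=|\psi_n'(x_n)|$ tends to $0$ and
$s_n/K\le|\psi_n'|\le Ks_n$ on $W_n(x)$, with $K$ independent of $n$. So
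$\psi_n$ maps $W_n(x)$ into $U_n:=[x-KRs_n,\,x+KRs_n]$. For $n\ge N$, it
maps $W_n(x)\cap B_n$ into $T^{-n}B_n$, hence outside $X_N$. Therefore
\[
 \frac{s_n}{K}\,m(W_n(x)\cap B_n)\le m(U_n\setminus X_N)=o(s_n),
\]
which is the assertion. \qed

\begin{corollary}\label{cor-pair}
Let $A$ be a tail set and let $x,y$ be typical. Suppose that
$m(W_n(x)\cap W_k(y))$ is bounded away from zero along a sequence of
pairs $(n,k)$ with $n,k\to\infty$. Then $1_A(x)=1_A(y)$, provided that
\begin{itemize}
\item[(i)] $n=k$ for all these pairs; or
\item[(ii)] $T^{-d}A=A$ and $n\equiv k\pmod d$ for all these pairs.
\end{itemize}
\end{corollary}

\proof Write $A=T^{-n}A_n$. In case \emph{(ii)}, choose $A_n:=T^{-r}A$,
where $0\le r<d$ and $d$ divides $n+r$. In both cases $A_n=A_k$ for our
pairs. If, say, $x\in A$ and $y\notin A$, then $x_n$ is never in
$\R\setminus A_n$ and $y_k$ is never in $A_k$. By Lemma \ref{lem-hit},
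\[
 m(W_n(x)\cap W_k(y))\le m(W_n(x)\setminus A_n)+m(W_k(y)\cap A_k)\to0,
\]
against the hypothesis. \qed

\subsection{Exactness}
\label{subs-ex}

\proofof{Theorem \ref{thm-rec}} Since $W_n(x)\supseteq I(x_n)$, Lemma
\ref{lem-hit} with a constant sequence of sets gives:
\begin{equation}\label{visit}
 \text{if $B$ overlaps $I_j$, then a.e.\ $x\in\Omega_j$ visits $B$
 infinitely often.}
\end{equation}

\emph{(a)} Let $j$ be recurrent. No point of $\Omega_j$ visits
$\R\setminus\Omega_j$, so $I_j\subseteq\Omega_j$ by (\ref{visit}). By
(\ref{visit}) again, no subset of $I_j$ of positive measure is
wandering, so $I_j\subseteq\con$. If $j$ is not recurrent, $I_j$ is the
union over $r\ge1$ of the wandering sets
$\{x\in I_j\mid x\text{ visits $I_j$ exactly $r$ times}\}$, so
$I_j\subseteq\dis$.

An orbit accumulates somewhere if and only if it visits some $I_j$
infinitely often. Hence $\Omega$ is the union of the $\Omega_j$ with $j$
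recurrent. This invariant set contains $\con$ and its orbits enter
$\con$, so it equals $\inv(\con)$.

\medskip
\emph{(b)} Put $d:=d_j$ and let $A\subseteq\Omega_j$ be a tail set.
Given a loop length $p$ at $j$, apply (\ref{visit}) to
$B=I_j\cap T^{-p}I_j$. For typical $x\in\Omega_j$, the orbits of $x$ and
$T^p(x)$ are then infinitely often in $I_j$ at the same time, and at
those times both windows contain $I_j$. Corollary
\ref{cor-pair}\emph{(i)} gives $T^{-p}A=A$. If this identity holds for
$p$ and for $q<p$, it holds for $p-q$, because
$T^{-(p-q)}A=T^{-(p-q)}T^{-q}A=A$. By Euclid's algorithm, $T^{-d}A=A$.

Two visits of a typical orbit to $I_j$ are separated by a loop length.
So $\Omega_j$ is partitioned by the sets
\[
 E_{j,i}:=\{x\in\Omega_j\mid x_n\in I_j\text{ only if }
 n\equiv-i\ (\mathrm{mod}\ d)\}.
\]
They satisfy $I_j\subseteq E_{j,0}$ and $T^{-1}E_{j,i+1}=E_{j,i}$. Hence
they are $T^d$-invariant, none is null, and $TE_{j,i}=E_{j,i+1}$ by
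surjectivity. Any two points of $E_{j,i}$ visit $I_j$ at arbitrarily
large times that are congruent mod $d$. By Corollary
\ref{cor-pair}\emph{(ii)}, $1_A$ is a.e.\ constant on $E_{j,i}$. Thus
the $E_{j,i}$ are the atoms of $\sct$ in $\Omega_j$. As they are
permuted cyclically, $\Omega_j$ is an ergodic component.

\medskip
\emph{(c)} The first claim holds because $\ic$ is the largest invariant
subset of $\con$, and $\con$ is covered by the ergodic components
$\Omega_j$. Let $\Omega_j\subseteq\con$ and let $I_k$ overlap
$\Omega_j$. By \emph{(a)}, $k$ is recurrent. The ergodic components
$\Omega_k\supseteq I_k$ and $\Omega_j$ overlap, so they coincide.
Counting their atoms gives $d_k=d_j$. Also, $I_k$ lies in a single atom,
namely $E_{k,0}$. So each atom is a union of Markov intervals. \qed

\bigskip

\proofof{Theorem \ref{thm-esc}} \emph{(a)} By Theorem
\ref{thm-rec}\emph{(a)}, $\id=\R\setminus\Omega$ is the set where
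$|x_n|\to\infty$. By (A5), such an orbit changes sign only finitely many
times.

\medskip
From now on we deal with $\dis_{+\infty}$, the other case being
symmetric, and assume that it is not null. Take $R:=\rho+\theta$ and a
typical $x\in\dis_{+\infty}$. Every $I(x_n)$ overlaps $\id$, so (A6) and
(A7), when assumed, apply to it.

\medskip
\emph{(b)} Lemma \ref{lem-hit} with $B_n=\R\setminus\dis_{+\infty}$
shows that $m(I(x_n)\cap\dis_{+\infty})\ge\theta_o/2$ for all large $n$.
Infinitely many of the $I(x_n)$ are distinct, so
$m(\dis_{+\infty})=\infty$.

\medskip
\emph{(c)} By (A7), (A5) and the choice of $R$, the interval $W_n(x)$
contains $I(x_{n-1})$ as well as $I(x_n)$. Hence
\begin{equation}\label{jump}
 \text{$W_n(x)$ contains $I(x_{n-1})$, $I(x_n)$ and everything in
 between.}
\end{equation}
Let $A\subseteq\dis_{+\infty}$ be a tail set. The windows $W_n(x)$ and
$W_n(T(x))=W_{n+1}(x)$ both contain $I(x_n)$, whose length is at least
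$\theta_o$. Corollary \ref{cor-pair}\emph{(i)} gives $T^{-1}A=A$.

Now take another typical $y\in\dis_{+\infty}$. For large $k$, let
$n=n(k)\ge1$ be the first time at which $x_n$ lies in $I(y_k)$ or to its
right. Then $n(k)\to\infty$ and, by (\ref{jump}), both $W_n(x)$ and
$W_k(y)$ contain $I(y_k)$. Corollary \ref{cor-pair}\emph{(ii)} with
$d=1$ gives $1_A(x)=1_A(y)$. So $\dis_{+\infty}$ is an atom of $\sct$.
\qed

\subsection{Communicating classes}
\label{subs-cl}

\proofof{Proposition \ref{prop-cl}} \emph{(a)} If $j$ feeds $k$, then
(\ref{visit}) with a suitable $B=T^{-p}I_k$ gives
$\Omega_j\subseteq\Omega_k$. So $k$ is recurrent and
$I_k\subseteq\Omega_k=\Omega_j$, whence $k$ feeds $j$. Conversely, if
$k$ is recurrent and $I_k$ overlaps $\Omega_j$, then
$I_j\subseteq\Omega_j=\Omega_k$, so $j$ feeds $k$. Therefore $Z$ is
essential, $TM_Z=M_Z$ and $M_Z=\Omega_j\cap\con$. From
$I_j\subseteq M_Z\subseteq\Omega_j$ we get $E_Z=\Omega_j$. The class is
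isolated exactly when $E_Z=M_Z$, that is, when $\Omega_j\subseteq\con$.
Otherwise the ergodic component $\Omega_j$ overlaps both $\con$ and
$\dis$, and so lies in $\icd$.

\emph{(b)} A typical orbit in $E_Z$ ends up in the closed set $M_Z$. It
accumulates at all of its points, by (\ref{visit}) applied to the
rational subintervals of the $I_k$, $k\in Z$. The map $T|_{M_Z}$ is
conservative because $M_Z\subseteq\con$. A tail set of this map equals
$M_Z\cap T^{-n}A_n$ for every $n$, for suitable $A_n$, so it is the
trace on $M_Z$ of $\limsup_nT^{-n}A_n\in\sct$. The other claims now
follow from Theorem \ref{thm-rec}\emph{(b)} and $TM_Z=M_Z$.

\emph{(c)} Since $TM_Z\subseteq M_Z$, the set $E_Z$ is invariant and its
typical orbits end up in $M_Z$. They visit each $I_k$, $k\in Z$, only
finitely many times. So $Z$ is infinite and
$E_Z\subseteq\R\setminus\Omega=\id$. \qed

\subsection{Infinite mixing}
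\label{subs-mix}

\proofof{Theorem \ref{thm-mix}} Take $\theta=a$ and $R:=m(J_0)$. Then
$W_n(x)=J(x_{n-1})$, which contains $I(x_{n-1})$ and $I(x_n)$ and, by
(A3), consists of at least two Markov intervals. So $W_n(x)$ shares a
Markov interval with $W_n(T(x))$, and one with
$W_n(\sigma(x))=\sigma W_n(x)$. By Corollary \ref{cor-pair}\emph{(i)}, a
tail set $A$ is invariant for both $T$ and $\sigma$. If $m(A)>0$, then
$m(W_n(x)\cap A)\ge m(I_0\cap A)>0$ for all $n$ and $x$. By Lemma
\ref{lem-hit}, almost every orbit enters $A$, so $A=\R$. Thus $T$ is
exact.

As in \cite{l}, we pass from exactness to mixing by testing against long
boxes and using Lin's theorem \cite{lin}, \cite[Thm.~1.3.3]{a}. Let $P$
be the operator on $L^1(\mu)$ defined by
$\mu((F\circ T)g)=\mu(F\,Pg)$ for all $F\in L^\infty$. The theorem says
that, if $T$ is exact and $\mu(g)=0$, then $\|P^ng\|_1\to0$. This gives
\emph{(a)}.

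Let $F\in\go_1$, $H_n:=F\circ T^n-\avg(F)$ and
$g_k:=k^{-1}1_{[0,ak]}$. The invariance of the measure on $\R/a\Z$ gives
$\int_{I_0}F_a\circ T^n\,d\mu=\avg(F)$, so that
$\mu(H_ng_k)=\int_{I_0}(\av_kF-F_a)\circ T^n\,d\mu$. Hence, for
$g\in L^1(\mu)$,
\[
 |\mu(H_ng)|\le2\|F\|_\infty\,\|P^n(g-\mu(g)g_k)\|_1
 +|\mu(g)|\,\|\av_kF-F_a\|_\infty .
\]
Neither $\avg(F)$ nor the right-hand side changes when $F$ is replaced
by $F\circ\sigma^j$. Letting $n\to\infty$ and then $k\to\infty$, we
obtain a uniform version of \emph{(b)}:
\begin{equation}\label{unif}
 \lim_{n\to\infty}\,\sup_{j\in\Z}|\mu((H_n\circ\sigma^j)g)|=0.
\end{equation}

If $G\circ\sigma=zG$ with $|z|=1$, then
$\int_{I_j}H_nG\,d\mu=z^j\mu((H_n\circ\sigma^j)\,G1_{I_0})$. Averaging
over the $I_j\subseteq V$ and using (\ref{unif}),
\begin{equation}\label{gg}
 \lim_{n\to\infty}\,\sup_V
 \left|\mu_V((F\circ T^n)G)-\avg(F)\mu_V(G)\right|=0.
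\end{equation}
This passes to linear combinations and uniform limits, hence to all
$G\in\go_2$. Since $\mu_V(G)\to\avg(G)$, we have \textbf{(GGM2)}.
Finally, $\go_2$ is stable under products and under composition with
$T$, because its set of generators is. So $\avg((F\circ T^n)G)$ exists
for $F,G\in\go_2$, and (\ref{gg}) yields \textbf{(GGM1)} on letting
$\mu(V)\to\infty$ first. \qed

\appendix
\section{Appendix}

\subsection{A remark on the assumptions}

The proof of Theorem \ref{thm-esc}\emph{(c)} in \cite{l} uses an upper
bound $\kappa$ for the number of Markov intervals in $J_j$, over all
$I_j$ that overlap $\id$. Such a bound exists if the inequalities of
(A5)--(A6) hold on the whole line. It may fail when they are only
imposed on $\id$, so there is some use in a proof that does without it.

For example, let $\eps_j:=2^{-|j|-2}$. Cut $S_j:=[j,j+\eps_j]$ into
$|j|+2$ equal Markov intervals, and map each of them affinely onto
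$S_j$. Map the Markov interval $L_j:=[j+\eps_j,j+1]$ affinely onto
$[j,j+2]$. Orbits that enter $S_j$ stay there, so only the $L_j$ can
overlap $\id$, and (A1)--(A7) hold. The proportion of $L_j$ that escapes
to $+\infty$ is $\prod_{k\ge j}(1-\eps_{k+1})/(1+\eps_k)>0$, while
$TL_j$ comprises more than $|j|$ Markov intervals.

\subsection{Distortion}

The following standard estimate was used in Lemma \ref{lem-hit}, where
one can take $K=e^{LR}$.

\begin{lemma}\label{lem-dist}
Suppose that the orbit of $x$ avoids the points $a_j$, and let $n\ge1$.
There is a monotone $C^1$ map $\psi_n:J(x_{n-1})\to\R$ such that
$\psi_n(x_n)=x$ and $T^n\circ\psi_n$ is the identity in the interior of
$J(x_{n-1})$. Moreover, $|\psi_n'|\le\lambda^{-n}$ and $\log|\psi_n'|$
is Lipschitz with constant $L:=\eta\lambda/(\lambda-1)$.
\end{lemma}

\proof Let $\varphi_i:J(x_i)\to I(x_i)$ be the inverse of the branch
$\tau$ of $T$ over $I(x_i)$. Since $I(x_i)\subseteq J(x_{i-1})$, we can
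set $\psi_n:=\varphi_0\circ\cdots\circ\varphi_{n-1}$. By (A3)--(A4),
$|\varphi_i'|\le\lambda^{-1}$ and
$|(\log|\varphi_i'|)'|=|\tau''/(\tau')^2|\circ\varphi_i\le\eta$. In the
sum
\[
 \log|\psi_n'|=\sum_{i=0}^{n-1}
 \log|\varphi_i'|\circ\varphi_{i+1}\circ\cdots\circ\varphi_{n-1},
\]
the $i$-th term is therefore Lipschitz with constant
$\eta\lambda^{-(n-1-i)}$. These constants add up to less than $L$. \qed

\end{document}
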